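\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathrm{K}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{On the $\K$-theory of $\bZ/p^n$ and lattices of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
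\maketitle

\begin{abstract}
\noindent
Antieau, Krause, and Nikolaus showed that an explicit three-term complex computes the
syntomic cohomology, and hence the $p$-adic $\K$-groups, of $\cO_K/\varpi^n$. We give a
short proof. The complex is formed from four lattices in a single space of truncated power
series, and its differentials are made of inclusions and the operator $1-\varphi/p^i$.
Their even vanishing theorem and their theorem on the nilpotence of $v_1$ then follow from
one divisibility computation, which also gives the exact nilpotence degree for every $K$
and $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p$ is any prime and $K$ is a finite extension of $\bQ_p$ with ramification
index $e$ and residue field $k=\bF_q$, where $q=p^f$. Choose a uniformizer $\varpi$ and an
integer $n\geq1$, and put $R=\cO_K/\varpi^n$. Let $W=W(k)$ and $K_0=W[1/p]$. Let
$E\in W[z]$ be the minimal polynomial of $\varpi$ over $K_0$, scaled so that $E(0)=p$. Thus
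$R=W[z]/(E,z^n)$.

On power series over $K_0$, the map $\varphi$ is the Witt vector Frobenius on coefficients
and raises the variables $z,z_0,z_1,\ldots$ to the $p$th power. Put
$\delta(y)=(\varphi(y)-y^p)/p$. If $m=\sum_u m_up^u$ is the expansion of $m$ in base $p$,
put $\gamma_m(y)=\prod_u\delta^u(y)^{m_u}$.

\subsection{Results}

The main theorem of \cite{AKN} gives a computable model of rank
$(f(in-1),\,2f(in-1),\,f(in-1))$ for the syntomic complex $\bZ_p(i)(R)$. Our model can be
written down at once. In $K_0[[z]]$, define
\[
 \lambda=\prod_{u\geq1}\frac{\varphi^u(E)}{p},\qquad
 m!_E=\prod_{u\geq1}\varphi^u(E)^{\lfloor m/p^u\rfloor},\qquad
 \beta^l_w=E^{\max(l-m,0)}\,\frac{z^w}{m!_E}\quad\text{with }m=\lfloor w/n\rfloor.
\]
We also need a deformation of $d/dz$. Put $t=z_1-z$. The polynomials
$G_m=E^m\gamma_m(t/E)$ form a basis of $K_0[[z]][t]$ over $K_0[[z]]$, with $G_0=1$ and
$G_1=t$. Let $\nabla(z^w)$ be the coefficient of $G_1$ in $(z+t)^w$.

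Fix $i\geq1$, and put
\[
 V=zK_0[[z]]/(z^{in}),\qquad \varphi_i=\varphi/p^i.
\]
We will see that $\nabla$ induces a triangular $K_0$-linear bijection
$V\to K_0[[z]]/(z^{in-1})$. Define four $W$-lattices in $V$ by the following bases, in
which $1\leq w<in$:
\begin{align*}
 N^0&=\langle\lambda^i\beta^i_w\rangle,&
 N^1&=\langle\nabla^{-1}(\lambda^i\beta^{i-1}_{w-1})\rangle,\\
 M^0&=\langle\lambda^i\beta^0_w\rangle,&
 M^1&=\langle\nabla^{-1}(\lambda^i\beta^0_{w-1})\rangle.
\end{align*}

\begin{theorem}[{cf.\ \cite[Thm.~1.1]{AKN}}]\label{thm:main}
For all $K$, $\varpi$, $n$, and $i\geq1$, the formulas
\[
 N^0\xrightarrow{\ g\mapsto((1-\varphi_i)g,\;g)\ }M^0\oplus N^1
 \xrightarrow{\ (g,h)\mapsto g-(1-\varphi_i)h\ }M^1
\]
define a complex in degrees $0,1,2$ which is quasi-isomorphic to $\bZ_p(i)(R)$. Its terms
are free $\bZ_p$-modules of ranks $f(in-1)$, $2f(in-1)$, and $f(in-1)$. An algorithm
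computes its differentials to any prescribed precision.
\end{theorem}

Consequently,
\begin{equation}\label{eq:K}
\begin{aligned}
 \K_{2i-1}(R;\bZ_p)&\cong\{h\in N^1:(1-\varphi_i)h\in M^0\}/N^0&&(i\geq1),\\
 \K_{2i-2}(R;\bZ_p)&\cong M^1/\bigl(M^0+(1-\varphi_i)N^1\bigr)&&(i\geq2).
\end{aligned}
\end{equation}
The two other main results of \cite{AKN} are governed by the positive rational number
\[
 \tau=[j]_p-p^{j-1}\Bigl(j-\frac ne\Bigr),\qquad\text{where }
 j=\Bigl\lceil\frac ne\Bigr\rceil\text{ and }[j]_p=\frac{p^j-1}{p-1}.
\]

\begin{theorem}[{cf.\ \cite[Thm.~1.4]{AKN}}]\label{thm:even}
If $i-1\geq\frac{p^2}{p-1}\tau$, then $\K_{2i-2}(R)=0$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Thm.~1.8]{AKN}}]\label{thm:v1}
The class $v_1^m$ vanishes in $\H^0(\bF_p(m(p-1))(R))$ if and only if $m\geq\tau$. In
particular, the nilpotence degree of $v_1$ for $\bZ/p^n$ is $[n]_p$.
\end{theorem}

The bound in Theorem~\ref{thm:even} is that of \cite{AKN}. Theorem~\ref{thm:v1} slightly
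refines the statement there, which is the upper bound $[j]_p$ together with its sharpness
when $e\mid n$.

\subsection{History}

Quillen \cite{Qui} settled the case $n=1$, and Hesselholt and Madsen \cite{HM2} the case
$n\leq e$. Brun \cite{Bru} and Angeltveit \cite{Ang} used the $p$-adic filtration to reach
low degrees for $\bZ/p^n$. Descent along $W\to W[z]$ is due to Liu and Wang \cite{LW}; see
also \cite{KN}. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is the
one in \cite{AKN}. Krause and Senger \cite{KS} combined that theorem with \cite{HLS} to
find the exact range of even vanishing for $\bZ/p^n$, which we do not reprove. Related
complexes with coefficients, over $\cO_K$, appear in \cite{Pen,DZ}.

Several ideas below come from \cite{AKN}: the filtration by degree and its cutoff at $in$,
the generators $\xi_{r,u}$, the operator $\nabla$, and the outlines of
Sections~\ref{sec:even} and~\ref{sec:v1}. That paper also uses, in its algorithm, that
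$\nabla$ is rationally invertible. The series $\lambda$ is a Frobenius twist of the one in
\cite{Kis}, and its use is Dwork's trick. The factorials $m!_E$ are modeled on the
$q$-factorials of \cite[\S12]{BS}. The $\delta$-ring identities in
Section~\ref{sec:lattices} adapt those of \cite[\S2]{BS}. A statement like
Lemma~\ref{lem:roots} is anticipated in the introduction of \cite{LW}.

The simplification is to define every object as a lattice in $K_0[[z_0,\ldots,z_s]]$,
\emph{before} relating it to prismatic cohomology. The main steps then become counts of
ranks and indices, and the following parts of the earlier proof drop out.
\begin{itemize}
\item Prismatic cohomology relative to filtered $\delta$-rings \cite{AKNd} is replaced by
 quasisyntomic descent and Lemmas~\ref{lem:compare} and~\ref{lem:roots}.
\item The recursive presentations of prismatic envelopes are replaced by
 Lemma~\ref{lem:B} and Proposition~\ref{prop:basis}.
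\item The completeness theorems and the appeal to Sulyma's computation for $k[z]/z^n$
 \cite{Sul} are not needed, because the cutoff holds term by term.
\item No Hopf algebroids occur, and Frobenius is $\varphi/p^i$ on all the lattices.
\end{itemize}
No result of \cite{AKN} or \cite{AKNd} is used.

\paragraph{Organization.}
Section~\ref{sec:strategy} lists what we quote. Section~\ref{sec:lattices} constructs the
lattices, and Section~\ref{sec:descent} proves the quasi-isomorphism of
Theorem~\ref{thm:main}. Sections~\ref{sec:even} and~\ref{sec:v1} prove
Theorems~\ref{thm:even} and~\ref{thm:v1}. The algorithm is in Section~\ref{sec:algorithm}.

\section{Strategy}\label{sec:strategy}

We compute $\bZ_p(i)(R)$ from the cover obtained by adjoining all $p$-power roots of
$\varpi$. We build a candidate for the prismatic cohomology of its \v Cech nerve out of
power series, and recognize it by a rank count. We then discard the fractional exponents
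and the terms of degree at least $in$. What remains is a lattice in an acyclic complex,
and its cohomology is read off from the divided power Poincar\'e lemma.

\subsection{Prismatic and syntomic cohomology}

We quote three general facts.
\begin{enumerate}
\item[(P1)] \cite[\S\S2.2, 2.5, 2.6]{BL}. A prism $(C,I)$ has an invertible module $C\{1\}$
 and a semilinear map $\varphi\colon C\{1\}\to I^{-1}C\{1\}$ with bijective linearization.
 Both commute with base change. For $(\bZ_p,(p))$, there is a generator $\sigma$ with
 $\varphi(\sigma)=\sigma/p$.

\item[(P2)] \cite[Props.~7.2, 7.10, Thm.~12.2]{BS}, \cite[Thm.~7.1]{BMS}. Let $S$ be
 quasiregular semiperfectoid. Among prisms $(C,I)$ with a map $S\to C/I$ there is an
 initial one, $(\Delta_S,I)$. Its Nygaard filtration is
 $\cN^l\Delta_S=\varphi^{-1}(I^l)$, and $\varphi$ identifies $\Delta_S/\cN^1$ with
 $S\subseteq\Delta_S/I$. If $S$ is the quotient of a perfectoid ring by a Koszul-regular
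 sequence of length $s+1$, then $\cN^l/\cN^{l+1}$ is an iterated extension of the modules
 $\Gamma^m_S(S^{s+1})$ for $0\leq m\leq l$. So it is free over $S$ of rank
 $\#\{\mu\in\mathbf N^{s+1}:|\mu|\leq l\}$.

\item[(P3)] \cite[Thm.~1.12]{BMS}, \cite[Thm.~13.1]{BS}, \cite[\S\S6.2, 7.4]{BL}. The
 functor $\bZ_p(i)$ is a quasisyntomic sheaf. On a quasiregular semiperfectoid ring $S$,
 it is the fiber of $1-\varphi\colon\cN^i\widehat\Delta_S\{i\}\to\widehat\Delta_S\{i\}$,
 where the hat denotes Nygaard completion.
\end{enumerate}
We also use that, if $(C_0,I_0)$ is a perfect prism and $(C,I)$ is any prism, every ring
map $C_0/I_0\to C/I$ lifts uniquely to a map of prisms \cite[Lem.~4.8]{BS}.

\subsection{Reduction to syntomic cohomology}

For $r\geq1$, the group $\K_r(R)$ is finite, with prime-to-$p$ part $\K_r(k)$
\cite[\S IV.1]{Wei}. The latter is $\bZ/(q^i-1)$ for $r=2i-1$ and is zero for even $r$
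\cite{Qui}. The $p$-part is $\mathrm{TC}_r(R;\bZ_p)$ \cite{HM1}, and
$\mathrm{TC}(R;\bZ_p)$ has a complete filtration with graded pieces $\bZ_p(i)(R)[2i]$ for
$i\geq0$ \cite[Thm.~1.12]{BMS}.

The first differential in Theorem~\ref{thm:main} is injective. So the piece of weight
$i\geq1$ has homotopy only in degrees $2i-1$ and $2i-2$, while the piece of weight $0$ has
none in positive degrees. This leaves no room for differentials or extensions in positive
degrees, and \eqref{eq:K} follows.

\section{Envelopes as lattices}\label{sec:lattices}

This section is elementary algebra. We use the rules
\[
 \delta(gh)=g^p\delta(h)+\delta(g)\varphi(h),\qquad
 \delta(g+h)=\delta(g)+\delta(h)-\sum_{0<a<p}\tfrac1p\tbinom pa g^ah^{p-a}.
\]

\begin{notation}
Fix $s\geq0$. Put $A=W[z_0,\ldots,z_s]$ and $Q=K_0[[z_0,\ldots,z_s]]$. We write $z=z_0$, so
that $E=E(z_0)$ is a unit of $Q$. Let $\F^w$ consist of the series of order at least $w$.
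``Closed'' refers to the $\F$-adic topology.

For a $W$-submodule $L\subseteq Q$, let $\gr L\subseteq K_0[z_0,\ldots,z_s]$ be its module
of leading forms. A \emph{basis} of a closed submodule $L$ is a family in $L$ whose leading
forms are a $W$-basis of $\gr L$. By successive approximation, $\F^wL$ is then the product
of the lines spanned by the basis elements of order at least $w$.

Put $x_0=z^n$ and $x_r=z_r-z$ for $1\leq r\leq s$. The indices $(a,\mu)$ always range over
$0\leq a<n$ and $\mu\in\mathbf N^{s+1}$. The forms $z^ax^\mu$ are a $W$-basis of $A$, and
$A/(E,x_0,\ldots,x_s)=R$. Put
\[
 y_{r,u}=\delta^u(x_r/E),\qquad b_{a,\mu}=z^a\prod_{r=0}^s\gamma_{\mu_r}(x_r/E).
\]
\end{notation}

\begin{definition}
Let $B\subseteq Q$ be the closure of the $\delta$-$A$-algebra generated by the $x_r/E$. Put
\[
 D=A\cdot\varphi(B),\qquad \cN^l=D\cap E^lB.
\]
\end{definition}

The ring $Q$ is free over $\varphi(Q)$ on the monomials $z^\alpha=\prod z_r^{\alpha_r}$
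with $0\leq\alpha_r<p$. Hence $D$ is a closed $\delta$-subring of $B$, and
\begin{equation}\label{eq:D}
 D=\bigoplus_\alpha z^\alpha\varphi(B),\qquad \gr D=A\cdot\varphi(\gr B).
\end{equation}
The $\cN^l$ form a multiplicative filtration by closed ideals, with $\cN^l=D$ for $l\leq0$.

\subsection{Bases}

\begin{lemma}\label{lem:B}
The $b_{a,\mu}$ form a basis of $B$, and $b_{a,\mu}$ has order $\deg(z^ax^\mu)$.
\end{lemma}

\begin{proof}
Give $z_r$ weight $1$ and $y_{r,u}$ weight $p^u\deg x_r$. Let $C_w$ be the $W$-span of the
monomials of weight at least $w$ in these elements, and put
$I_w=C_{w+1}+\sum_rz_rC_{w-1}$. Then $C_w\subseteq\F^w$, and $B$ is the closure of $C_0$.
The sum and product rules give $\delta(C_w)\subseteq C_{pw}$ and
$\delta(I_w)\subseteq I_{pw}$.

Let $y=x_r/E$ and $w=\deg x_r$. Since $py=x_r-(E-p)y$ lies in $I_w$, we have
\[
 \varphi(y)=\delta(py)+p^{p-1}y^p\in I_{pw}.
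\]
Applying $\delta^u$, which commutes with $\varphi$, gives
$y_{r,u}^p+py_{r,u+1}\in I_{p^{u+1}w}$.

So in the graded ring $\bigoplus_wC_w/(pC_w+C_{w+1})$, each $x_r$ vanishes and each
$y_{r,u}^p$ lies in $(z_0,\ldots,z_s)$. By the graded Nakayama lemma, the $b_{0,\mu}$
generate this ring as a module over $A/(p,x_0,\ldots,x_s)=k[z]/z^n$. By Nakayama's lemma
over $W$, the $b_{a,\mu}$ of weight $w$ therefore span $C_w/C_{w+1}$.

Their number is the rank of the degree $w$ part of $A$, and the image of $C_w/C_{w+1}$ in
$\F^w/\F^{w+1}$ contains that part. So their images are linearly independent. It follows
that the infinite $W$-linear combinations of the $b_{a,\mu}$ form a closed module with
this basis. That module lies in $B$ and contains $C_0$, so it is $B$.
\end{proof}

Put $\xi_{r,u}=E^{p^u}y_{r,u}$. By the product rule,
\begin{equation}\label{eq:xi}
 \xi_{r,0}=x_r,\qquad
 \xi_{r,u+1}=\delta(\xi_{r,u})-\delta(E^{p^u})\,\delta^u(\varphi(x_r/E)).
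\end{equation}
By induction, $\xi_{r,u}\in D$. Hence $E^{|\mu|}b_{a,\mu}\in D$, since this is a monomial
in $z$ and the $\xi_{r,u}$.

\begin{proposition}\label{prop:basis}
The elements $E^{\max(l,|\mu|)}b_{a,\mu}$ form a basis of $\cN^l$, and $\gr\cN^l$ equals
\[
 P^l:=\bigoplus_{a,\mu}W\cdot p^{\max(l-|\mu|,0)}\,\frac{z^ax^\mu}{\mu!}.
\]
\end{proposition}

\begin{proof}
The module $P=P^0$ is the ring generated over $A$ by the divided powers of the $x_r$. Let
$P'$ be the ring generated by the divided powers of the $x_r/p$. It has basis
$p^{-|\mu|}z^ax^\mu/\mu!$. Let $\Lambda$ be the span of the leading forms of the
$E^{|\mu|}b_{a,\mu}$. We claim that
\begin{equation}\label{eq:chain}
 \Lambda\subseteq\gr D\subseteq P\subseteq P'\subseteq\gr B.
\end{equation}
The first inclusion was just shown, and the third is clear. By Lemma~\ref{lem:B}, $\gr B$
is the $\delta$-$A$-algebra generated by the $x_r/p$.

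For the second inclusion, note that $\varphi(x_r)=x_r^p+p\delta(x_r)\in pP$. Hence, for
$m\geq1$, both $\varphi(x_r^m/m!)$ and $(x_r^m/m!)^p$ lie in $pP$. So $P$ is a
$\delta$-ring containing the $\varphi(x_r)/p$, and \eqref{eq:D} gives $\gr D\subseteq P$.

For the last inclusion, put $y=x_r/p$. Since $x_r$ divides $\delta(x_r)$ in $A$, the
element $\varphi(y)=p^{p-1}y^p+\delta(x_r)$ lies in $p\gr B$. In a torsion-free
$\delta$-ring, if $p$ divides $\varphi(y)$, then $y^p/p$ lies in the ring and has the same
property. Iterating, we see that $y$ has all divided powers in $\gr B$.

In each degree, the indices $[\gr B:\Lambda]$ and $[P':P]$ both equal $\prod q^{|\mu|}$,
taken over the $(a,\mu)$ of that degree. So \eqref{eq:chain} forces $\Lambda=\gr D=P$ and
$P'=\gr B$. Now
\[
 \gr\cN^l\subseteq\gr D\cap p^l\gr B=P\cap p^lP'=P^l.
\]
This intersection is also $\Lambda\cap p^l\gr B$. It therefore has as a basis the leading
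forms of the listed elements, and these elements lie in $\cN^l$.
\end{proof}

\begin{corollary}\label{cor:nygaard}
Let $l\geq0$.
\begin{enumerate}
\item[\rm(a)] $\F^{ln}D\subseteq\cN^l$.
\item[\rm(b)] $\cN^l/\cN^{l+1}$ is a free $R$-module on the $E^lb_{0,\mu}$ with
 $|\mu|\leq l$.
\item[\rm(c)] If $s=0$, then the $\beta^l_w$ for $w\geq0$ form a basis of $\cN^l$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The order of $b_{a,\mu}$ is less than $n(|\mu|+1)$. If it is at least $ln$, then
$|\mu|\geq l$.

(b) The quotient is an $R$-module because $E$ and the $x_r$ lie in $\cN^1$. By
Proposition~\ref{prop:basis}, the listed elements generate it, and its order is $q^n=|R|$
raised to their number.

(c) Put $\Pi_u=E^{p^u}(p^u)!_E$, so that
$\Pi_{u+1}=E^{p^{u+1}}\varphi(\Pi_u)=\varphi^{u+1}(E)\Pi_u^p$. Then
$y_{0,u}=\epsilon_uz^{np^u}/\Pi_u$, where $\epsilon_0=1$ and
\[
 p\,\epsilon_{u+1}=E^{p^{u+1}}\varphi(\epsilon_u)-\varphi^{u+1}(E)\,\epsilon_u^p.
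\]
If $\epsilon_u$ is a unit of $W[[z]]$, then the right side vanishes modulo $p$ and its
constant term has valuation $1$. So every $\epsilon_u$ is a unit. Since
$m!_E=\prod_u((p^u)!_E)^{m_u}$, the element $\beta^l_{a+nm}$ is $E^{\max(l,m)}b_{a,m}$ times
a unit of $W[[z]]$.
\end{proof}

\section{Descent}\label{sec:descent}

We now let $s$ vary and record it as a subscript. The rings $Q_s$ form a cosimplicial ring,
in which a map $h$ of simplices acts by $z_r\mapsto z_{h(r)}$. These maps preserve the
ideals $(x_0,\ldots,x_s)\subseteq A_s$. Also $E(z_r)/E\in1+(x_r/E)A_s$ is a unit of $B_s$.
Hence $B_\bullet$, $D_\bullet$, and $\cN^l_\bullet$ are cosimplicial subobjects of
$Q_\bullet$.

In the topology of coefficientwise $p$-adic convergence, $B$ and $D$ are compact, being
products of copies of $W$. By Proposition~\ref{prop:basis} and
Corollary~\ref{cor:nygaard}, the ideals $\cN^l\subseteq D$ are open and have intersection
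zero. So $D=\lim_lD/\cN^l$. Both $p$ and $E$ are nilpotent in these quotients. It follows
that $(D,(\varphi(E)))$ is a prism, and $z\mapsto z_r$ defines a map of prisms to it from
$(W[[z]],(\varphi(E)))$.

\subsection{The Breuil--Kisin twist}

\begin{lemma}\label{lem:twist}
The module $W[[z]]\{1\}$ has a generator $\sigma$ with $\varphi(\sigma)=\sigma/\varphi(E)$.
Sending $\sigma$ to $\lambda$ identifies the cosimplicial module $D_\bullet\{i\}$ with
$\lambda^iD_\bullet\subseteq Q_\bullet$, and its Frobenius with $\varphi_i$.
\end{lemma}

\begin{proof}
Lift the generator of (P1) along $z\mapsto0$. The lift satisfies
$\varphi(\sigma)=h\sigma/\varphi(E)$ for some $h\in1+zW[[z]]$. Multiplying $\sigma$ by
$\prod_{u\geq0}\varphi^u(h)$ makes $h=1$.

Let $\sigma_r\in D_s\{1\}$ be the image of $\sigma$ under $z\mapsto z_r$. Then
$\sigma_r=g\sigma_0$, where $g\in1+\F^1$ satisfies
$\varphi(g)/g=\varphi(E(z_0))/\varphi(E(z_r))$. This equation has at most one solution in
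$1+\F^1Q_s$. Since $\varphi(\lambda)/p=\lambda/\varphi(E)$, the solution is
$\lambda(z_r)/\lambda(z_0)$. So the identification is cosimplicial, and the same formula
for $\varphi(\lambda)$ shows that it respects Frobenius.
\end{proof}

\subsection{Comparison with the quasisyntomic cover}

Let $\wt A=W[z_0^{1/p^\infty},\ldots,z_s^{1/p^\infty}]$. It is free over $A$ on the
monomials $z^\alpha$ with $0\leq\alpha_r<1$. Put $S=R\otimes_A\wt A$. Then $S_\bullet$ is
the \v Cech nerve of the quasisyntomic cover $R\to S_0$. Each $S_s$ is the quotient of the
perfectoid ring $(\wt A_s/E)^\wedge_p$ by the Koszul-regular sequence $x_0,\ldots,x_s$.

For $L=B$, $D$, or $\cN^l$, let $\wt L$ be the completion of $L\otimes_A\wt A$. It consists
of the sums $\sum_\alpha g_\alpha z^\alpha$ in which the $g_\alpha\in L$ tend to zero
coefficientwise. Then
\[
 \wt D/\wt\cN^l=(D/\cN^l)\otimes_A\wt A,\qquad \wt D=\lim_l\wt D/\wt\cN^l,
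\]
and $(\wt D,(\varphi(E)))$ is a prism over $D$. By \eqref{eq:D}, the map
$\varphi\colon\wt B\to\wt D$ is bijective. Therefore
\begin{equation}\label{eq:nyg}
 \{g\in\wt D:\varphi(g)\in\varphi(E)^l\wt D\}=\wt D\cap E^l\wt B=\wt\cN^l.
\end{equation}

\begin{lemma}\label{lem:compare}
There is a cosimplicial map of prisms $\Delta_{S_\bullet}\to\wt D_\bullet$ which identifies
$\cN^l\widehat\Delta_{S_\bullet}$ with $\wt\cN^l_\bullet$ for every $l$.
\end{lemma}

\begin{proof}
The Frobenius $\wt A\to\wt D$ induces a cosimplicial map $S\to\wt D/\varphi(E)$, because
$\varphi(x_r/E)\in D$. By (P2), we obtain a cosimplicial map of prisms
$c\colon\Delta_S\to\wt D$. It is filtered by \eqref{eq:nyg}.

Consider the perfect prism $(\wt A^\wedge_{(p,E)},(\varphi(E)))$, whose quotient maps to
$S$ through $\varphi^{-1}$. Lifting this map makes $\Delta_S$ a $\delta$-$\wt A$-algebra
with $I=(\varphi(E))$ and $\varphi(x_r)\in I$. By uniqueness of lifts, $c$ is
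$\wt A$-linear.

By (P2) and Corollary~\ref{cor:nygaard}(b), the map induced by $c$ on $\cN^l/\cN^{l+1}$ is
a map of free $S$-modules of the same finite rank. It suffices to show that it is
surjective. The generators $E^lb_{0,\mu}$ are monomials in $E$ and the $\xi_{r,u}$, and
$E\in\cN^1\Delta_S$. So it suffices to lift $\xi_{r,u}$ to $\cN^{p^u}\Delta_S$.

Put $\eta=\varphi(x_r)/\varphi(E)\in\Delta_S$, and define
\[
 \xi'_0=x_r,\qquad \xi'_{u+1}=\delta(\xi'_u)-\delta(E^{p^u})\,\delta^u(\eta).
\]
Then $c(\xi'_u)=\xi_{r,u}$ by \eqref{eq:xi}. The product rule gives
$\varphi(\xi'_u)=\varphi(E)^{p^u}\delta^u(\eta)$ by induction. Hence
$\xi'_u\in\cN^{p^u}\Delta_S$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $L_\bullet$ be a cosimplicial $A_\bullet$-module which is killed by a power of
$(z_0,\ldots,z_s)$ independent of $s$. Then
$L_\bullet\to L_\bullet\otimes_{A_\bullet}\wt A_\bullet$ is a quasi-isomorphism.
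\end{lemma}

\begin{proof}
Since $\wt A$ is flat over $A$, we may filter and assume that every $z_r$ kills $L$. The
target is then $L_\bullet\otimes_WT^{\otimes(\bullet+1)}$, where
$T=W[z^{1/p^\infty}]/(z)$. The $W$-algebra $T$ has an augmentation. So
$W\to T^{\otimes(\bullet+1)}$ is a cosimplicial homotopy equivalence, and it remains one
after tensoring with $L_\bullet$.
\end{proof}

Put $V_\bullet=\F^1Q_\bullet/\F^{in}Q_\bullet$, so that $V_0=V$. Let $L^l_\bullet$ be the
image of $\F^1(\lambda^i\cN^l_\bullet)$ in $V_\bullet$. We identify cosimplicial groups
with their cochain complexes.

\begin{proposition}\label{prop:finite}
For $i\geq1$, we have $\bZ_p(i)(R)\simeq\fib(1-\varphi_i\colon L^i_\bullet\to L^0_\bullet)$.
\end{proposition}

\begin{proof}
Maps of prisms respect twists and their Frobenius maps. By (P3) and
Lemmas~\ref{lem:twist} and~\ref{lem:compare}, $\bZ_p(i)(R)$ is the fiber of
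$1-\varphi_i\colon\lambda^i\wt\cN^i_\bullet\to\lambda^i\wt D_\bullet$. By
Corollary~\ref{cor:nygaard}(a), Lemma~\ref{lem:roots} applies to
$\lambda^i\cN^l_\bullet/\lambda^i\cN^m_\bullet$ for $m\geq l$. Passing to the limit over
$m$ allows us to remove the tildes.

The modules $\lambda^i\cN^i$ and $\lambda^iD$ have the same $\F^{in}$, again by
Corollary~\ref{cor:nygaard}(a). On it, $1-\varphi_i$ has inverse $\sum_m\varphi_i^m$,
because $\varphi$ multiplies orders by $p$. On constant terms, $1-\varphi_i$ is the map
$p^iW\to W$ sending $p^ig$ to $p^ig-\varphi(g)$, which is bijective for $i\geq1$. So both
parts can be discarded.
\end{proof}

\subsection{The connection}

\begin{lemma}[Poincar\'e lemma]\label{lem:poincare}
The graded complex $P^l_\bullet$ is quasi-isomorphic to
$d/dz\colon P^l_0\to P^{l-1}_0\,dz$, where $dz$ has degree one.
\end{lemma}

\begin{proof}
Differentiation in $z_{s+1}$ lowers the index $\mu_{s+1}$ in the basis of $P^l_{s+1}$. This
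gives an exact sequence
\[
 0\to P^l_s\to P^l_{s+1}\xrightarrow{\partial/\partial z_{s+1}}P^{l-1}_{s+1}\to0.
\]
It is cosimplicial in $s$ if the structure maps fix the last variable. The second and third
terms then have an extra codegeneracy. It contracts them onto $P^l_0$ and $P^{l-1}_0$,
written in the last variable.
\end{proof}

Now take $s=1$ and $t=x_1$. Proposition~\ref{prop:basis}, applied with $n$ larger than any
given degree, shows that $G_m$ has order $m$ and that the leading forms of the $z^wG_m$ are
a $K_0$-basis of $K_0[z,t]$. So every element of $Q_1$ is uniquely a sum $\sum_mg_mG_m$ with
$g_m\in Q_0$. Let $\theta\colon Q_1\to Q_0$ take it to $g_1$. This map is $Q_0$-linear,
does not depend on $n$, and sends $\F^w$ into $\F^{w-1}$. The operator of the introduction
is
\[
 \nabla g=\theta(\partial g),\qquad\text{where }\partial g=g(z_1)-g(z_0).
\]

\begin{lemma}\label{lem:nabla}
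We have $\theta(\cN^l_1)\subseteq\cN^{l-1}_0$. For $w\geq1$, the leading term of
$\nabla(z^w)$ is $wz^{w-1}$ times an element of $1+pW$.
\end{lemma}

\begin{proof}
The basis elements of $\cN^l_1$ are $E^{\max(l-\mu_1,\mu_0)}b_{a,\mu_0}\cdot G_{\mu_1}$.
This proves the first claim.

For $m\geq1$, the form $t^m/m!$ is the leading form of an element of $\cN^m_1$. Applying
the first claim with $n\geq m$ gives $\theta(t^m/m!)\in p^{m-1}Wz^{m-1}+\F^m$. Also
$\theta(t)=1$. The second claim now follows from Taylor's formula
\[
 \nabla(z^w)=\sum_{m\geq1}w(w-1)\cdots(w-m+1)\,z^{w-m}\,\theta(t^m/m!).\qedhere
\]
\end{proof}

In particular, $\nabla\colon V\to K_0[[z]]/(z^{in-1})$ is triangular and bijective.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $l$ be $0$ or $i$. The complex $L^l_\bullet$ has a finite filtration whose graded
pieces are the parts of $P^l_\bullet$ of degree $w$, for $1\leq w<in$. In each such degree,
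$d/dz\colon P^l_0\to P^{l-1}_0dz$ is a nonzero map of free $W$-modules of rank one. Let
$c_w$ be the order of its cokernel. By Lemma~\ref{lem:poincare}, the cohomology of
$L^l_\bullet$ is concentrated in degree $1$ and has order $\prod_wc_w$.

The complex $V_\bullet$ is acyclic, since the augmentation $z\mapsto0$ contracts
$Q_\bullet/\F^{in}$ onto $K_0$. So $\partial$ identifies
\[
 Z^l=\{g\in V:\partial g\in L^l_1\}
\]
with the group of $1$-cocycles of $L^l_\bullet$. Hence $(\mathrm{id},\partial)$ is a
quasi-isomorphism from the two-term complex $[L^l_0\hookrightarrow Z^l]$ to $L^l_\bullet$,
and $[Z^l:L^l_0]=\prod_wc_w$. These maps commute with $1-\varphi_i$, which is a
cosimplicial endomorphism of $V_\bullet$. By Proposition~\ref{prop:finite}, $\bZ_p(i)(R)$
is the total fiber of
\[
 \begin{array}{ccc}
  L^i_0&\hookrightarrow&Z^i\\[2pt]
  {\scriptstyle1-\varphi_i}\big\downarrow&&\big\downarrow{\scriptstyle1-\varphi_i}\\[2pt]
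  L^0_0&\hookrightarrow&Z^0.
 \end{array}
\]

It remains to identify $Z^l$. Let $Y$ be the image of $\lambda^i\cN^{l-1}_0$ in
$K_0[[z]]/(z^{in-1})$. The first claim of Lemma~\ref{lem:nabla} gives
$Z^l\subseteq\nabla^{-1}Y$. The second gives
\[
 [\nabla^{-1}Y:L^l_0]=[Y:\nabla L^l_0]=\prod_wc_w.
\]
Hence $Z^l=\nabla^{-1}Y$. By Corollary~\ref{cor:nygaard}(c), the top row of the square is
$N^0\subseteq N^1$ and the bottom row is $M^0\subseteq M^1$. Each of these has rank $in-1$
over $W$, and so rank $f(in-1)$ over $\bZ_p$. The algorithm is given in
Section~\ref{sec:algorithm}.
\end{proof}

\section{Even vanishing}\label{sec:even}

In this section $s=0$.

\subsection{Divisibility by $p$}

\begin{lemma}\label{lem:divisible}
For integers $a,l\geq0$, we have $z^aE^l\in p\cN^l$ if and only if
$a\geq\max(e\tau,\;pe\tau-el)$.
\end{lemma}

\begin{proof}
Write $\beta_w=\beta^l_w=E^lz^w/h_w$, where $h_w=E^{\min(l,m)}m!_E$ and
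$m=\lfloor w/n\rfloor$. Put $\nu(w)=w-\deg h_w$. The quotient $h_{w+1}/h_w$ is a product of
polynomials $\varphi^u(E)$, so modulo $p$ it is a monomial of the same degree. Let $\sim$
denote equality in $\cN^l/p$ up to a factor in $k^\times$. Then
$z\beta_w\sim z^{1+\nu(w)-\nu(w+1)}\beta_{w+1}$. By induction,
\[
 z^aE^l=z^a\beta_0\sim z^{a-\nu(w)}\beta_w
 \qquad\text{provided that $a>\nu(w')$ for all $w'<w$.}
\]
We have $\nu(0)=0$, and $\nu$ increases by at most $1$ at each step. If $\nu$ takes the
value $a$, then at the first such $w$ we get $z^aE^l\sim\beta_w$, which is nonzero.
Otherwise $a>\nu(w)$ for all $w$. Then $z^aE^l$ lies in $p\cN^l+\F^w\cN^l$ for all $w$, and
hence in $p\cN^l$.

For given $m$, the value $\nu(w)$ is largest at $w=nm+n-1$. So the condition is that
$a\geq\rho(m)-e\min(l,m)$ for all $m\geq0$, where
\[
 \rho(m)=n+nm-\deg(m!_E)=n+\sum_um_up^u(n-ue).
\]
Since $n-ue>0$ exactly when $u<j$, the maximum of $\rho$ is
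\[
 \rho(p^j-1)=np^j-e\bigl(jp^j-p[j]_p\bigr)=pe\tau.
\]
Since $\rho(pm+p-1)=p(\rho(m)-em)$, the maximum of $\rho(m)-em$ is $e\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}

By \eqref{eq:K}, we must show that the finite $p$-group $H=M^1/(M^0+(1-\varphi_i)N^1)$ is
zero. For $1\leq w<in$, put $m=\lfloor(w-1)/n\rfloor$, and let
\[
 \omega_w=\nabla^{-1}(\lambda^i\beta^0_{w-1}),\qquad
 \eta_w=\nabla^{-1}(E^{i-1-m}\lambda^i\beta^0_{w-1})
\]
be the basis elements of $M^1$ and $N^1$. By Lemma~\ref{lem:nabla}, their leading terms
are, up to units, $z^w/(w\cdot m!)$ and $p^{i-1-m}z^w/(w\cdot m!)$.

\medskip\noindent\emph{Step 1: $M^1=M^0+\varphi_iN^1$.}
It suffices to find the leading term of each $\omega_w$ on the right side. If $p\nmid w$,
then it is the leading term of an element of $M^0$, because
$m\leq\lfloor w/n\rfloor$. Suppose that $w=pw'$, and put $m'=\lfloor(w'-1)/n\rfloor$. Then
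$\lfloor m/p\rfloor=m'$, so $m!$ is a unit times $p^{m'}m'!$. Hence $\varphi_i\eta_{w'}$
and $\omega_w$ have the same leading term up to a unit.

\medskip\noindent\emph{Step 2: elements of $M^1$ of order greater than $(i-1)n$ vanish in $H$.}
For $w>(i-1)n$, we have $\eta_w=\omega_w$. So these elements form a submodule of $N^1$. It
is stable under $\varphi_i$, which acts nilpotently, so $1-\varphi_i$ maps it onto itself.

\medskip\noindent\emph{Step 3: $H=pH$.}
By Step 1, the elements $\varphi_i(c\eta_w)$ with $c\in W$ generate $H$. If $pw>(i-1)n$,
such an element vanishes by Step 2. Otherwise $m<(i-1)/p$, and the hypothesis gives
\[
 i-1-m>\frac{p-1}{p}(i-1)\geq p\tau.
\]
Now $E\equiv z^e$ modulo $p$ up to a unit, so Lemma~\ref{lem:divisible} with $l=0$ shows
that $E^{i-1-m}\in pD$. Hence $\eta_w\in pM^1$. In $H$ we therefore have
$\varphi_i(c\eta_w)=c\eta_w\in pH$. Thus $H=0$.\qed

\medskip
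The orders of the odd groups follow, as in \cite{Ang} and \cite[Prop.~1.5]{AKN}.

\begin{corollary}
For $i\geq2$, we have $|\K_{2i-1}(R;\bZ_p)|=q^{i(n-1)}\,|\K_{2i-2}(R;\bZ_p)|$. In the range
of Theorem~\ref{thm:even}, the order of $\K_{2i-1}(R)$ is $(q^i-1)q^{i(n-1)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:K}, the ratio of the orders is
$[N^1:N^0]/[M^1:M^0]=[M^0:N^0]/[M^1:N^1]$. Degree $w$ contributes $q$ to the power
$(i-\lfloor w/n\rfloor)-(i-1-\lfloor(w-1)/n\rfloor)$. This exponent is $0$ if $n\mid w$,
and it is $1$ for the other $i(n-1)$ values of $w$.
\end{proof}

\section{Nilpotence of $v_1$}\label{sec:v1}

We need one property of $v_1\in\H^0(\bF_p(p-1)(\bZ_p))$: its image over
$\cO_{\mathbf C_p}$ is nonzero. Indeed, there it is a unit times the $(p-1)$st power of the
Bott class, which is not nilpotent \cite{Sus}.

\begin{proof}[Proof of Theorem~\ref{thm:v1}]
Let $\cO\subseteq\cO_{\mathbf C_p}$ be the completion of $\cO_K[\varpi^{1/p^\infty}]$. This
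ring is perfectoid, and $\Delta_\cO$ is the completion of $\wt A_0$, with $I=(\varphi(E))$
and $\cN^l=(E^l)$. By (P3), $\H^0(\bF_p(p-1)(\cO))$ consists of the elements
$E^{p-1}g\sigma^{p-1}$ such that $E^{p-1}g=g^p$ in the domain $\Delta_\cO/p$. The solutions
are $g\in\bF_pE$. So $v_1$ maps to a nonzero multiple of $E^p\sigma^{p-1}$.

Let $m\geq1$ and $l=(p-1)m$. The modules $\wt\cN^l_s$ and $\wt D_s$ are torsion-free, so by
(P3) and Lemma~\ref{lem:compare}, $\H^0(\bF_p(l)(R))$ injects into $\wt\cN^l_0\{l\}/p$. By
naturality for $\cO\to S_0$, the image of $v_1^m$ is a unit times
$E^{pm}\sigma^l$, and hence a unit times $z^{em}E^l\sigma^l$. This lies in the direct
summand $\cN^l_0\{l\}/p$. By Lemma~\ref{lem:divisible}, it vanishes exactly when
$m\geq\tau$ and $m\geq p\tau-(p-1)m$. Both conditions say that $m\geq\tau$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

The element $\varphi(t)=(z+t)^p-z^p$ is monic of degree $p$ in $t$. So $G_m$ is a
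polynomial in $t$ of degree $m$, with top coefficient $E^m\gamma_m(1/E)$. Since
$\delta^u(1/p)$ has valuation $-[u+1]_p$, the constant term of this coefficient has
valuation $-v_p(m!)$. In particular, the coefficient is a unit of $K_0[[z]]$.

Given $E$, $n$, and $i$, work modulo $z^{in}$ and proceed as follows.
\begin{enumerate}
\item Compute $\lambda$ and the $\beta^l_w$ from their formulas. Only finitely many factors
 of $\lambda$ matter.
\item Compute $G_m$ for $m<in$. Find $\nabla(z^w)$ for $w<in$ by long division in $t$.
\item Invert the triangular matrix of $\nabla$ to obtain the bases of $N^1$ and $M^1$.
\item Express the inclusions and $1-\varphi_i$ in the four triangular bases, and expand in
 a $\bZ_p$-basis of $W$.
\end{enumerate}
This is a finite sequence of ring operations in $K_0$, applications of Frobenius, and
divisions by elements whose valuations are known in advance. Any prescribed precision of
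the output is therefore reached from a computable precision of the input. The cohomology
groups have orders at most $[N^1:N^0]$ and $[M^1:M^0]$, which are known from leading terms.
So Smith normal form at a known finite precision determines them. This completes the proof
of Theorem~\ref{thm:main}.

\begin{example}
Take $R=\bZ/4$, $E=2-z$, and $i=2$. Then $\lambda^2\equiv1-z^2$ modulo $z^4$. From
$G_2$ and $G_3=tG_2$ we find $\theta(t^2)=-zE^2/(1-z)^2$ and $\theta(t^3)=\theta(t^2)^2$.
Modulo $z^3$, the operator $\nabla$ therefore sends $z,z^2,z^3$ to $1$, $-2z-4z^2$, $7z^2$.
The lattices are
\begin{align*}
 N^0&=\langle4z-4z^2-3z^3,\ 2z^2-z^3,\ 2z^3\rangle,&
 N^1&=\langle2z+z^2/2,\ z^2,\ z^3\rangle,\\
 M^0&=\langle z,\ z^2,\ z^3\rangle,&
 M^1&=\langle z,\ z^2/2,\ z^3\rangle.
\end{align*}
Here $(1-\varphi_2)N^1\subseteq M^0$. So $\K_2(\bZ/4;\bZ_2)=M^1/M^0\cong\bZ/2$ and
$\K_3(\bZ/4;\bZ_2)=N^1/N^0\cong\bZ/8$, in agreement with the tables in \cite{AKN}.
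\end{example}

\end{document}
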